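\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\mom}{{\cal M}}
\newcommand{\Leg}{{\cal L}}
\newcommand{\GamQ}{\Gamma_{H\to Q\bar Q}}
\newcommand{\Gamc}{\Gamma_{H\to c\bar c}}
\newcommand{\Gamb}{\Gamma_{H\to b\bar b}}
\newcommand{\mua}{\mu_\alpha}
\newcommand{\mum}{\mu_m}
\newcommand{\mlo}{m^{(0)}}

\begin{document}

\begin{center}
{\Large Higgs boson partial widths from low-energy data:\\[1ex]
universal limits and a nearly optimal observable}\\[2ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Calculations of $\Gamc$ and $\Gamb$ from moments of the $e^+e^-$ cross section suffer from renormalization-scale dependence and from the lack of data above 11.2~GeV. We derive a lower bound on each effect. The two-scale dependence of any observable is a linear combination of universal functions, which can be evaluated beyond the known orders. Over the standard scale range, every charm observable with a well-behaved series leaves at least 1.9\% in $\Gamc$ at $O(\alpha_s^3)$, and the first moment would still leave 1.3\% at $O(\alpha_s^5)$. We then construct a bottom observable from measured data alone. Its worst-case sensitivity to the unmeasured region is 20 times smaller than that of the second moment, and within 15\% of the minimum for any analysis of the first four moments. It gives $m_b(m_b)=4.189(11)$~GeV with independent scale variation, halving the previous uncertainty, and $4.180(7)$~GeV with the truncation estimate of the most precise recent $e^+e^-$ analysis. Together with the lattice ratio $m_b/m_c$, it brings the scale uncertainty of $\Gamc$ from 4.2\% to 0.54\%.
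\end{quotation}

\section{Introduction}

Future Higgs factories will test the partial widths $\GamQ$ ($Q=c,b$) at the percent level or better. The Standard Model predictions are proportional to $m_Q^2$, so they are only as good as the low-energy information that fixes the quark masses. Petrov, Pokorski, Wells and Zhang~\cite{PPWZ1,PPWZ2} made this explicit by writing the widths in terms of $\mom_1^c$ and $\mom_2^b$, where
\begin{equation}
\mom_n^Q=\int\frac{\diff s}{s^{n+1}}R_Q(s)
\end{equation}
and $R_Q$ is the $Q\bar Q$ contribution to the $R$ ratio. Following Ref.~\cite{DHMZ}, they varied the scales $\mum$ of the mass and $\mua$ of the coupling independently. They found uncertainties of 1.2\% in $\Gamc$ for scales in $[2,4]$~GeV and 0.33\% in $\Gamb$ for $[5,15]$~GeV, both growing quickly when lower scales are admitted. They identified higher-order calculations as the remedy, and left open whether other observables or a global fit would do better. They also noted that $\mom_n^b$ needs theoretical input where $R_b$ has not been measured.

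Much of the related work concerns the masses themselves. Independent variation down to $m_Q$, supplemented by a convergence test, leaves 2.9\% in $\Gamc$ and 0.56\% in $\Gamb$, and gives $m_b(m_b)=4.176(23)$~GeV~\cite{DHM,PPWZ2}. Renormalization group (RG) summation~\cite{Khan} and the principle of maximum conformality~\cite{YZW} reduce or remove the scale dependence; the latter gives $4.161(9)$~GeV. Legendre-type kernels in finite energy sum rules suppress the unmeasured region and give $4.171(9)$~GeV~\cite{Bordes,Boden}. The most precise result from $e^+e^-$ data that we know, $4.1823(72)$~GeV, uses a parametrized continuum~\cite{EMS,BMR}. On the lattice, HPQCD obtain $4.1923(63)$~GeV and derive $m_c$ from it through the ratio $m_b/m_c$~\cite{HPQCD25}.

Each of these analyses estimates the uncertainty of one method at the known orders. Here we obtain bounds for whole classes of methods. Section~\ref{sec:univ} answers the open question of Ref.~\cite{PPWZ1} for charm observables and fits to them, and extends the answer to orders not yet calculated. Section~\ref{sec:obs} bounds how well any analysis of the first four bottom moments can do without data above 11.2~GeV, and gives an observable that nearly attains the bound. Section~\ref{sec:budget} uses it to predict both widths. Two ingredients are borrowed: Legendre kernels from Refs.~\cite{Bordes,Boden}, and the passage from bottom to charm from Ref.~\cite{HPQCD25}.

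\section{A universal form for the scale dependence}
\label{sec:univ}

We work in the $\overline{\rm MS}$ scheme, with $a=\alpha_s/\pi$ and
\begin{equation}
\frac{\diff a}{\diff\ln\mu^2}=-\beta(a)=-\sum_i\beta_ia^{i+2},\qquad
\frac{\diff\ln m}{\diff\ln\mu^2}=-\gamma(a)=-\sum_i\gamma_ia^{i+1}.
\label{rge}
\end{equation}
``Full running'' will mean the solution $\ln\mu^2=-\int\diff a/\beta$, $\ln m=\int\gamma\,\diff a/\beta$ with the five-loop coefficients in Table~\ref{tab:coef}. As in Ref.~\cite{PPWZ2} we take $\alpha_s(m_Z)=0.1185(6)$. The four- and five-flavor couplings are matched at 4.18~GeV~\cite{CKS}. In terms of $\bar m=m_Q(m_Q)$ and the quark charge $Q_Q$, the perturbative moments are
\begin{equation}
\mom_n^Q=\frac{9Q_Q^2}{4}\,\frac{C_n(a(\bar m))}{(2\bar m)^{2n}},\qquad C_n(a)=\sum_iC_n^{(i)}a^i .
\label{mom}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{ll|rrrrr}
 & & $i=0$ & 1 & 2 & 3 & 4\\ \hline
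$n_f=4$ & $\beta_i$ & 2.08333 & 3.20833 & 6.34925 & 31.3875 & 56.944\\
 & $\gamma_i$ & 1 & 3.65278 & 9.94702 & 27.3029 & 111.59\\
 & $C_1^{(i)}$ & 16/15 & 2.5547 & 2.4967 & $-5.6404$ & \\ \hline
$n_f=5$ & $\beta_i$ & 1.91667 & 2.41667 & 2.82668 & 18.8522 & 15.108\\
 & $\gamma_i$ & 1 & 3.51389 & 7.41986 & 11.0343 & 41.821\\
 & $C_1^{(i)}$ & 16/15 & 2.5547 & 3.1590 & $-7.7624$ & \\
 & $C_2^{(i)}$ & 16/35 & 1.1096 & 3.2319 & $-2.6438$ & \\
 & $C_3^{(i)}$ & 256/945 & 0.5194 & 2.0677 & $-1.1745$ & \\
 & $C_4^{(i)}$ & 128/693 & 0.2031 & 1.2204 & $-1.386$ &
\end{tabular}
\caption{Published coefficients of the RG functions~\cite{BCKrg} and of the moments~\cite{KSS,Chet09}.}
\label{tab:coef}
\end{table}

Consider any observable that determines $m_Q$, and let $\mlo$ be the mass obtained from its measured value at leading order. Refs.~\cite{PPWZ1,PPWZ2} use the iterative expansion of Ref.~\cite{DHMZ}. The ratio $m(\mum)/\mlo$ is expanded in $a(\mua)$ at fixed $\mlo$ and truncated at order $N$. The result is then evolved with full running. The uncertainty assigned to the width is
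\begin{equation}
\Delta=\frac{\Gamma_{\max}-\Gamma_{\min}}{\Gamma_{\max}+\Gamma_{\min}},\qquad \mu_0\le\mum,\mua\le\mu_{\max}.
\label{Delta}
\end{equation}
Since the running is multiplicative, $\Gamma\propto m(\mu_0)^2$, and it suffices to follow $m(\mu_0)$.

For two scales with $L=\ln(\mu^2/\nu^2)$, put $a=a(\mu)$ and $D=\beta(a)\,\partial/\partial a$. Taylor expansion of Eq.~\eqref{rge} gives
\begin{equation}
a(\nu)=A(a,L)\equiv\sum_{k\ge0}\frac{L^k}{k!}D^ka,\qquad
\ln\frac{m(\nu)}{m(\mu)}=h(a,L)\equiv\sum_{k\ge1}\frac{L^k}{k!}D^{k-1}\gamma .
\label{Ah}
\end{equation}
Now set $a=a(\mua)$ and $L_{m,\alpha}=\ln(\mu_{m,\alpha}^2/\mu_0^2)$. Then
\begin{equation}
a_0\equiv a(\mu_0)=A(a,L_\alpha),\qquad
r\equiv\frac{m(\mum)}{m(\mu_0)}=e^{h(a,L_\alpha-L_m)-h(a,L_\alpha)} .
\label{a0r}
\end{equation}
Neither series refers to the observable. The observable enters only through its expansion at $\mum=\mua=\mu_0$,
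\begin{equation}
m(\mu_0)=\mlo\sum_{j\ge0}t_j,\qquad t_j=d_j\,a_0^j,\qquad t_0=1 .
\end{equation}
The series to be truncated is therefore $m(\mum)/\mlo=\sum_jd_j\,a_0^j\,r$. Truncation at order $a^N$, written $[\,\cdot\,]_N$, is a linear operation, and running back to $\mu_0$ divides by the full $r$. Hence the extracted mass is exactly
\begin{equation}
m(\mu_0)\Big|_{\mum,\mua}=\mlo\sum_{j=0}^Nt_j\,F_j(\mum,\mua),\qquad
F_j=\frac{[\,a_0^j\,r\,]_N}{a_0^j\,r},
\label{master}
\end{equation}
with full running in the denominator. The map of any observable in the $\mum$--$\mua$ plane is a combination of the same $N+1$ functions. These depend on $\beta$ and $\gamma$ only, so they can be evaluated through $N=5$, although the moments are known only through $N=3$.

To find the $t_j$, solve the sum rule for $f\equiv\ln(\bar m/\mlo)=\sum_{j\ge1}c_j\,a(\bar m)^j$. For a single moment, $f=\ln(C_n/C_n^{(0)})/2n$. With $\lambda=2\ln(\mu_0/\mlo)$, Eq.~\eqref{Ah} then gives
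\begin{equation}
f=\sum_{j\ge1}c_j\,A(a_0,\lambda-2f)^j,\qquad
\sum_jd_ja_0^j=\exp\bigl[f-h(a_0,\lambda-2f)\bigr],
\label{convert}
\end{equation}
to be solved order by order in $a_0$.

Eq.~\eqref{master} reproduces the numerical scans of Ref.~\cite{PPWZ2}, whose inputs are $\mom_1^c=0.2121$~GeV$^{-2}$ and $\mom_2^b=2.819\times10^{-5}$~GeV$^{-4}$. For charm with $\mu_0=2$~GeV, $10^3(t_1,t_2,t_3)=(3.91,-5.70,-4.91)$. The sum in Eq.~\eqref{master} is 1.00364 at $(\mum,\mua)=(4,4)$~GeV and 0.99204 at $(4,2)$~GeV, giving 1.16\%. For bottom with $\mu_0=5$~GeV, $10^3(t_1,t_2,t_3)=(10.63,4.68,0.14)$. The sum is 1.01774 at $(9.1,15)$~GeV and 1.01436 at $(5,15)$~GeV, giving 0.33\%. The published values are 1.2\% and 0.33\%.

We now take the standard charm range~\cite{DHMZ,DHM}, from $\mu_0=1.275$~GeV to 4~GeV. Full running gives $a_0=0.12528$, $a(4~{\rm GeV})=0.073286$ and $m(4~{\rm GeV})/m(\mu_0)=0.72631$. We need three corners of the square in $(\mum,\mua)$:
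\[
X=(\mu_{\max},\mu_{\max}),\qquad Y=(\mu_0,\mu_{\max}),\qquad Z=(\mu_0,\mu_0).
\]
At $X$ the successive orders of Eq.~\eqref{a0r} are
\begin{align}
r&=1-0.16758-0.06007-0.02309-0.01035-0.00544-\dots,\nonumber\\
a_0/a&=1+0.34913+0.16130+0.08266+0.04606+\dots
\end{align}
At $Y$ the second series is the same and $r=1$. At $Z$ every $F_j$ equals 1. Multiplying out the series gives Table~\ref{tab:F}.

\begin{table}[t]
\centering
\begin{tabular}{cc|cccccc}
$N$ & corner & $F_0$ & $F_1$ & $F_2$ & $F_3$ & $F_4$ & $F_5$\\ \hline
3 & $X$ & 1.0316 & 0.9860 & 0.7212 & 0.2756 & & \\
  & $Y$ & 1 & 0.8836 & 0.5811 & 0.2002 & & \\ \hline
4 & $X$ & 1.0173 & 0.9953 & 0.8472 & 0.5181 & 0.1612 & \\
  & $Y$ & 1 & 0.9319 & 0.7332 & 0.4098 & 0.1171 & \\ \hline
5 & $X$ & 1.0098 & 0.9987 & 0.9124 & 0.6873 & 0.3594 & 0.0943\\
  & $Y$ & 1 & 0.9589 & 0.8284 & 0.5799 & 0.2806 & 0.0685
\end{tabular}
\caption{The universal functions of Eq.~\eqref{master} for charm, with scales in $[1.275,4]$~GeV.}
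\label{tab:F}
\end{table}

Call a series well behaved if $|t_j|\le5^{-j}$ for $1\le j\le N$. The first moment is an example: it has $\mlo=1.1213$~GeV and
\begin{equation}
(t_1,t_2,t_3)=(0.1178,\ 0.0346,\ 0.0026).
\label{tc}
\end{equation}
For any $\epsilon$, the masses extracted at the three corners obey
\begin{equation}
m_X-(1+\epsilon)\frac{m_Y+m_Z}{2}=\mlo\sum_je_jt_j,\qquad
e_j=F_j(X)-(1+\epsilon)\frac{F_j(Y)+1}{2}.
\label{cert}
\end{equation}
From Table~\ref{tab:F},
\begin{align*}
N=3,\ \epsilon=0.0195:&\quad e=(0.0121,\ 0.0258,\ -0.0848,\ -0.3362),\\
N=4,\ \epsilon=0.0095:&\quad e=(0.0078,\ 0.0202,\ -0.0277,\ -0.1935,\ -0.4026).
\end{align*}
The sums $\sum_{j\ge1}|e_j|5^{-j}$ are 0.0112 and 0.0073. Each is smaller than the corresponding $e_0$, so Eq.~\eqref{cert} is positive for every well-behaved series. Also $m_Y,m_Z\ge\frac34\mlo>0$. It follows that $\Gamma_{\max}/\Gamma_{\min}>(1+\epsilon)^2$, and thus, \emph{for every well-behaved charm observable},
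\begin{equation}
\Delta>1.9\%\quad(N=3),\qquad\Delta>0.9\%\quad(N=4).
\label{floor}
\end{equation}

The bound carries over to a fit of several charm observables at fixed $\alpha_s$. In the linear approximation such a fit returns $\sum_iw_im_i$, with weights fixed by the covariance matrix. For common scales this has the form of Eq.~\eqref{master}, with the $t_j$ averaged using the weights $w_i\mlo_i$. So Eq.~\eqref{floor} holds whenever the averaged series is well behaved. This is automatic if the individual series are well behaved and the weights are nonnegative. Giving each observable its own scales can only widen the range.

For the first moment we can say more, since three terms are known. Allow the unknown terms any values with $|t_4|,|t_5|\le0.02$, nearly eight times $t_3$. Table~\ref{tab:F} shows that $m_X/m_Y$ increases with $t_4$ and $t_5$, so its minimum is at $t_4=t_5=-0.02$. With Eq.~\eqref{tc}, the minima for $N=3,4,5$ are $1.1735/1.1248$, $1.1621/1.1339$ and $1.1518/1.1362$. Therefore
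\begin{equation}
\Delta[\mom_1^c]>4.2\%,\quad2.4\%,\quad1.3\%\qquad\text{for }N=3,\ 4,\ 5 .
\label{future}
\end{equation}
Even a six-loop calculation of $\mom_1^c$ would not bring this estimate below 1\%.

Eqs.~\eqref{floor} and~\eqref{future} bound the estimate~\eqref{Delta}, not the true error. Their origin is $F_0\ne1$, which reflects the truncation of the known mass running and is present even if all $t_{j\ge1}$ vanish. One way around them is to sum the running and estimate the missing terms differently, as in Refs.~\cite{Khan,YZW,BMR}. Another is to keep the prescription and use perturbation theory only at the bottom mass and above. We follow the second way, which calls for the best available bottom observable.

\section{A bottom observable built from measured data}
\label{sec:obs}

The data on $R_b$ used in Ref.~\cite{Chet09} extend to $\sqrt{s_0}=11.24$~GeV. With $x=s_0/s$, the unmeasured region is $0<x<1$, and
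\begin{equation}
T_n\equiv s_0^n\mom_n^b=\int_0^\infty\diff x\,x^{n-1}R_b=\tfrac14\,C_n(a(\bar m))\,z^n,\qquad z=\frac{s_0}{4\bar m^2}.
\label{Tn}
\end{equation}
We define an integral over the measured region only,
\begin{equation}
\Leg=\int_1^\infty\diff x\,P(x)R_b,\qquad P(x)=20x^3-30x^2+12x-1 .
\end{equation}
It obeys the sum rule
\begin{equation}
\Leg=20T_4-30T_3+12T_2-T_1-E,\qquad E=\int_0^1\diff x\,P(x)R_b .
\label{sumrule}
\end{equation}
Here $P(x)=P_3(2x-1)$ is a Legendre polynomial, orthogonal on $[0,1]$ to $1$, $x$ and $x^2$. The kernels of Ref.~\cite{Boden} are orthogonal on a finite range of $s$ and require perturbative QCD on a circle at its upper end. Our range extends to $s=\infty$, so Eq.~\eqref{sumrule} uses QCD only at zero momentum transfer.

Suppose that $|R_b-q|\le\delta$ on $(0,1)$ for some quadratic polynomial $q(x)$, which need not be known. By orthogonality $E=\int_0^1P\,(R_b-q)\,\diff x$. The primitive $(5y^4-6y^2)/8$ of $P_3(y)$ equals $0$, $-9/40$ and $-1/8$ at $y=0$, $\sqrt{3/5}$ and $1$. Hence
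\begin{equation}
|E|\le\delta\int_0^1|P|\,\diff x=\frac{13}{40}\,\delta .
\label{Ebound}
\end{equation}
No smoothness or local duality has been assumed.

To convert this into a mass we need $S_n=-\partial T_n/\partial\ln\bar m^2=T_n\,(n+\beta\,C_n'/C_n)$. At $\bar m=4.18$~GeV, where $a=0.072109$ and $z=1.80767$,
\begin{equation}
T_n=(0.5714,\,0.4517,\,0.4706,\,0.5477),\qquad
S_n=(0.5857,\,0.9172,\,1.4247,\,2.2013).
\end{equation}
Thus $S\equiv20S_4-30S_3+12S_2-S_1=11.71$, and dropping $E$ shifts $\ln\bar m^2$ by at most $13\delta/(40S)$. A single moment, used with a reference curve that is accurate to $\delta$, has the worst-case shift $\delta/(nS_n)$. Numerically,
\begin{equation}
\max|\delta\ln\bar m^2|=0.545\,\delta\ \ (\mom_2^b),\qquad0.114\,\delta\ \ (\mom_4^b),\qquad0.0278\,\delta\ \ (\Leg).
\label{compare}
\end{equation}

No other use of the four moments can do much better. To show this we use a step function of the kind that is extremal in Markov's moment problem~\cite{Krein}. Let $g(x)=\pm1$ on $(0,1)$, positive near $x=1$, with sign changes at $(x_1,x_2,x_3)=(0.1225,\,0.4394,\,0.8098)$. For $n=1,\dots,4$, to the digits shown,
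\begin{align}
\int_0^1x^{n-1}g\,\diff x&=\frac{1-2x_3^n+2x_2^n-2x_1^n}{n}\nonumber\\
&=(0.0142,\,0.0223,\,0.0346,\,0.0535)=0.0243\,S_n .
\end{align}
Adding $\pm\delta\,g$ to a reference curve in the unmeasured region therefore changes all four moments in the same way as shifting $\ln\bar m^2$ by $\mp0.0243\,\delta$, to first order in $\delta$. Both signs respect the tolerance $\delta$. Both satisfy the four sum rules~\eqref{Tn} with identical measured data. Any estimator, linear or not, returns the same mass in the two cases, so in at least one of them
\begin{equation}
|\delta\ln\bar m^2|\ge0.0243\,\delta .
\label{minimax}
\end{equation}
This includes every $\chi^2$ fit to $\mom_1^b,\dots,\mom_4^b$. The value for $\Leg$ in Eq.~\eqref{compare} exceeds the limit by 14\%.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
 & $M$ [GeV] & $\Gamma_{ee}$ [keV] & $\alpha^2/\alpha^2(M)$ & $P(s_0/M^2)$ & part of $\Leg$\\ \hline
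$\Upsilon(1S)$ & 9.4603 & 1.340(18) & 0.9321 & 12.418 & 1.2288(165)\\
$\Upsilon(2S)$ & 10.0233 & 0.612(11) & 0.9310 & 6.421 & 0.2437(44)\\
$\Upsilon(3S)$ & 10.3552 & 0.443(8) & 0.9308 & 4.204 & 0.1047(19)\\
$\Upsilon(4S)$ & 10.5794 & 0.272(29) & 0.9301 & 3.086 & 0.0442(47)
\end{tabular}
\caption{Resonance contributions to $\Leg$, with the inputs of Ref.~\cite{KSS}. The same electronic widths are used in Ref.~\cite{BMR}.}
\label{tab:res}
\end{table}

We now evaluate $\Leg$. A narrow resonance contributes $9\pi\Gamma_{ee}\,s_0P(s_0/M^2)/[\alpha^2(M)M^3]$; see Table~\ref{tab:res}. For the region from 10.62 to 11.24~GeV, or $1\le x\le1.120$, Ref.~\cite{Chet09} gives partial moments $0.287(12)\times10^{-3}$~GeV$^{-2}$ for $n=1$ and $0.168(7)\times10^{-9}$~GeV$^{-8}$ for $n=4$. Their errors are dominated by a common normalization. The region thus has weight $\int R_b\,\diff x=0.0363(15)$ and mean $\langle x^3\rangle=1.180$. Since $P$ is a convex function of $x^3$ there, Jensen's inequality and the chord give $1.78\le\langle P\rangle\le1.85$. The contribution is $0.066(4)$. Adding the errors of the first three resonances linearly, as in Ref.~\cite{KSS}, and the rest in quadrature,
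\begin{equation}
\Leg=1.6875\pm0.0236 .
\label{Lexp}
\end{equation}
Inverting Eq.~\eqref{sumrule} with $E=0$ gives $\mlo=4.2115$~GeV and
\begin{equation}
\ln(\bar m/\mlo)=-0.1081\,a+0.158\,a^2-1.567\,a^3,\qquad a=a(\bar m).
\label{series}
\end{equation}
For $\mom_2^b$ the coefficients are $0.607$, $1.03$ and $-4.54$. Suppressing the unmeasured region has thus also reduced every known perturbative correction.

\section{Anatomy of the remaining uncertainties in $\Gamc$, $\Gamb$}
\label{sec:budget}

From here on $\mu_0=4.18$~GeV. We write $\GamQ=K_Q\widehat\Gamma_Q$, with~\cite{BCKH}
\begin{align}
\widehat\Gamma_Q&=\frac{3G_Fm_H}{4\sqrt2\,\pi}\,m_Q(m_H)^2\,\widetilde R,\\
\widetilde R&=1+5.667a_H+29.147a_H^2+41.758a_H^3-825.7a_H^4 .\nonumber
\end{align}
The factors $K_Q$ collect electroweak corrections (including QED running above $\mu_0$), top-induced terms and power corrections. They are common to all determinations of the masses, and we do not reassess their uncertainties or that of $\widetilde R$. For $m_H=125.20(11)$~GeV~\cite{PDG}, $a_H=a(m_H)=0.035989$, $\widetilde R=1.24225$ and $m(m_H)/m(\mu_0)=0.66505$.

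For charm we use the ratio $m_b/m_c=4.586(12)$ at 3~GeV, obtained nonperturbatively from quarkonium masses in lattice QCD+QED~\cite{Hatton}. The ratio does not run in QCD, and we convert both masses to five flavors with the same factor. QED running to $\mu_0$ raises it by 0.04\%, so
\begin{equation}
\widehat\Gamma_c=\widehat\Gamma_b/[4.588(12)]^2 .
\label{ratio}
\end{equation}
No charm-scale series enters, so Eq.~\eqref{floor} does not apply. Apart from 0.52\% due to the ratio, the two widths have the same relative uncertainties, which we now list.

At fixed $\alpha_s$, $\delta\ln\widehat\Gamma_b=\kappa\,\delta\ln\bar m^2$ with $\kappa=1+2\gamma(a_0)=1.187$. The error in Eq.~\eqref{Lexp} then gives 0.24\%, or 4.2~MeV in $\bar m$. The input $\mom_2^b=2.819(27)\times10^{-5}$~GeV$^{-4}$ of Ref.~\cite{PPWZ2} gives 0.56\%.

For the unmeasured region we assume $\delta=0.04$. The band $0.36\pm0.04$ contains the last measured value, $R_b=0.32$, and the whole perturbative curve, which falls from about 0.39 to $1/3$~\cite{Boden}. Eq.~\eqref{compare} limits the effect to 0.13\%, or 2.3~MeV. The same tolerance would allow 2.6\% with $\mom_2^b$.

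The leading gluon condensate term~\cite{KSS} adds $-0.27\,\langle\frac{\alpha_s}{\pi}G^2\rangle/{\rm GeV}^4$ to Eq.~\eqref{sumrule}. This moves $\bar m$ by less than 0.9~MeV over the range $0.006(12)$~GeV$^4$ of Ref.~\cite{PPWZ2}. One-photon exchange replaces $a$ by $a+3Q_b^2\alpha/4\pi$ in the first term of Eq.~\eqref{series}, a shift of 0.1~MeV. Singlet diagrams are omitted, as in Ref.~\cite{KSS}. We have not calculated the effect of the finite charm mass on $\Leg$. We estimate it as $a_0^2m_c^2/m_b\simeq2$~MeV, twice the shift found for other kernels~\cite{KSS,Boden}. These small terms total 2.2~MeV, or 0.12\%.

A change of $\alpha_s(m_Z)$ shifts each $a(\mu)$ in proportion to $\beta(a(\mu))$. Keeping the correlation with the extracted mass, as Ref.~\cite{PPWZ1} advocates, and writing $a_Z=a(m_Z)$,
\begin{align}
\frac{\partial\ln\widehat\Gamma_Q}{\partial\ln\alpha_s(m_Z)}
&=\frac{a_Z}{\beta(a_Z)}\left[\frac{\kappa\,\beta(a_0)}{S}\frac{\partial\Leg}{\partial a}-2\gamma(a_0)+2\gamma(a_H)+\beta(a_H)\frac{\widetilde R'}{\widetilde R}\right]\nonumber\\
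&=13.17\,(-0.0029-0.1871+0.0818+0.0163)=-1.21 .
\end{align}
This contributes 0.61\%.\footnote{With the error $\pm0.0009$ of Ref.~\cite{PDG} this becomes 0.92\%, and the totals for estimate I in Table~\ref{tab:budget} become 1.1\% and 1.2\%.}

We estimate the missing higher orders in two ways, so that each comparison with earlier work uses a matching prescription. Estimate I is Eq.~\eqref{Delta} over $[4.18,15]$~GeV, with no region discarded. Eqs.~\eqref{convert} and~\eqref{series} give $10^3(t_1,t_2,t_3)=(-6.71,\,0.01,\,-0.73)$, and Eq.~\eqref{master} gives Table~\ref{tab:grid}. On this grid $\Delta=0.54\%$, or 9.5~MeV. The function $F_0$ alone would give 0.48\%. We take the midpoint as the central value.

\begin{table}[t]
\centering
\begin{tabular}{cc|ccccc}
 & $\mum$ & 4.18 & 5.75 & 7.92 & 10.90 & 15\\
 & $r$ & 1 & 0.94520 & 0.89865 & 0.85844 & 0.82324\\ \hline
$\mua=15$ & $a=0.052134$ & 0.99324 & 0.99672 & 0.99775 & 0.99753 & 0.99684\\
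$\mua=7.92$ & $a=0.060447$ & 0.99294 & 0.99415 & 0.99402 & 0.99359 & 0.99344\\
$\mua=4.18$ & $a=0.072109$ & 0.99257 & 0.99242 & 0.99236 & 0.99299 & 0.99435
\end{tabular}
\caption{The ratio $m_b(\mu_0)/\mlo$ extracted from $\Leg$ at $N=3$. Scales are in GeV and equally spaced in $\ln\mu$.}
\label{tab:grid}
\end{table}

Estimate II sets $\mum=\mua=\mu_0$ and uses the rule of Refs.~\cite{EMS,BMR}. It assigns $\pm Q_b^2N_cC_FC_A^{i-1}a^i/(2\bar m)^{2n}$ to the order-$a^i$ term of $\mom_n^b$. We apply it with a common sign for the four moments. This is an assumption; independent signs would give 16~MeV. It can be tested at the known orders. At $\bar m=\mu_0$ the right side of Eq.~\eqref{sumrule} is $1.859-2.44a+3.8a^2-44a^3-E$, while the rule gives $33a$, $98a^2$ and $295a^3$. It overestimates each term by a factor of at least six. At the next order it gives $885a^4=0.024$, which is 0.24\% in the widths or 4.3~MeV in $\bar m$.

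\begin{table}[t]
\centering
\begin{tabular}{l|cc}
source & $\widehat\Gamma_b$ & $\widehat\Gamma_c$\\ \hline
measurement of $\Leg$ & 0.24 & 0.24\\
unmeasured region & 0.13 & 0.13\\
charm mass and condensate & 0.12 & 0.12\\
$m_b/m_c$ & -- & 0.52\\
$\alpha_s(m_Z)$ & 0.61 & 0.61\\
$m_H$ & 0.07 & 0.07\\
higher orders, I (II) & 0.54 (0.24) & 0.54 (0.24)\\ \hline
total in quadrature, I (II) & 0.87 (0.72) & 1.02 (0.89)
\end{tabular}
\caption{Relative uncertainties in percent.}
\label{tab:budget}
\end{table}

Table~\ref{tab:budget} collects the entries. The results are
\begin{align}
\text{I:}\quad&m_b(m_b)=4.189(11)~{\rm GeV},&&\widehat\Gamma_b=2.379(21)~{\rm MeV},&&\widehat\Gamma_c=0.1130(12)~{\rm MeV},\\
\text{II:}\quad&m_b(m_b)=4.180(7)~{\rm GeV},&&\widehat\Gamma_b=2.367(17)~{\rm MeV},&&\widehat\Gamma_c=0.1124(10)~{\rm MeV}.
\end{align}
With independent scale variation, the uncertainty of $m_b$ is half the 23~MeV of Ref.~\cite{DHM}. The scale uncertainty of $\Gamc$ is below what $\mom_1^c$ would give with two more orders, Eq.~\eqref{future}. It is also below what any well-behaved charm observable would give with one more, Eq.~\eqref{floor}.

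With estimate II the uncertainty of $m_b$ is 6.8~MeV, against 7.2~MeV in Ref.~\cite{BMR} and 9~MeV in Refs.~\cite{YZW,Boden}. The margin over Ref.~\cite{BMR} is small and depends on error conventions. The more important gain is that the inequality~\eqref{Ebound} replaces a model of the continuum. Our total does not improve on the 6.3~MeV of the lattice determination~\cite{HPQCD25}. It reaches similar precision from independent, measured input, and the two values agree within $1.4\sigma$.

\section{Conclusions}

We have turned two difficulties of precision Higgs calculations into quantitative bounds. The dependence on $\mum$ and $\mua$ has the universal form~\eqref{master}. Under the prescription of Refs.~\cite{PPWZ1,PPWZ2} with scales down to $m_c$, no well-behaved charm observable or fit gives $\Gamc$ to 1\% at the present order, and two more orders would not suffice for $\mom_1^c$. The unmeasured part of $R_b$ imposes the limit~\eqref{minimax} on every analysis of the first four moments, and $\Leg$ comes within 15\% of it.

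With $\Leg$ and $m_b/m_c$ as the low-energy inputs, $\widehat\Gamma_b$ and $\widehat\Gamma_c$ are predicted to 0.9\% and 1.0\% under the full scale variation. The higher-order entries in these totals remain estimates, and the bound on the unmeasured region is conditional on $\delta$. The largest single uncertainty in both widths now comes from $\alpha_s(m_Z)$.

\end{document}
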